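# Limits of spiked random matrices by localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bloemendal and Virág showed that the top eigenvalues of rank $r$ spiked Wishart matrices and perturbed Gaussian ensembles converge, near the phase transition, to those of a matrix-valued stochastic Airy operator. We give a shorter proof, covering the real, complex and quaternion cases, arbitrary growth of the two dimensions, and joint convergence over perturbations. An exact identity writes the Wishart quadratic form as a discrete Schrödinger form, with the spike appearing only in the boundary term. Just the first few blocks need to be analyzed. The rest is a smaller unperturbed Gaussian matrix, and Gordon's inequality keeps its spectrum away from the edge. The Gaussian theorem is a corollary of the Wishart theorem.

## 1. Introduction

In the spiked population model of Johnstone (2001), the covariance of a Gaussian sample differs from the identity by a matrix of fixed rank $r$. Baik, Ben Arous and Péché (2005) found that the largest sample eigenvalues undergo a phase transition as the spikes grow, and computed the critical laws in the complex case. Péché (2006) did the same for additive perturbations of the GUE. The real case was settled by Bloemendal and Virág (2013) for $r=1$, and by Bloemendal and Virág (2016) (hereafter *BV*) for all $r$. They describe the limit as the spectrum of a random Schrödinger operator whose boundary condition records the spikes.

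The proof in BV extends to block matrices the method of Ramírez, Rider and Virág (2011) (hereafter *RRV*), which established the operator limit proposed by Edelman and Sutton (2007). It requires growth and oscillation bounds for the potential along the entire matrix. These yield a uniform discrete coercivity estimate, followed by a weak compactness argument and an induction over eigenvalues. The hypotheses are then checked entry by entry for each of the two models.

Later work on higher rank takes one of two routes. Rider and Valkó (2026) apply the convergence criterion of BV to new block ensembles. Bao, Wang and Zhu (2026), who use BV as an input, and Landon and Stojimirovic (2026) develop a description of the limit through the Airy–Green function of Bykhovskaya, Gorin and Sodin (2025). Landon and Stojimirovic prove convergence independently of BV for the Gaussian ensembles with finite critical parameters. They start from the unperturbed edge limit and an optimal local law, and they do not pass through the operator.

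Here we prove the convergence theorems of BV without assuming any edge limit or local law. Three observations shorten the argument.

First, if the data matrix is reduced to block bidiagonal form by *polar* decompositions, its quadratic form is exactly a sum of squares plus a potential plus the boundary term (Section 2). The potential is a sum of independent Wishart matrices, so Donsker's theorem applies to it directly, whatever the ratio of the dimensions.

Second, the reduction is self-similar: deleting the initial blocks leaves a smaller unperturbed Gaussian matrix. A partition of unity separates the two parts, and a first moment bound on the norm of the second part gives tightness (Section 3). What remains is a Rayleigh–Ritz comparison on a bounded interval (Section 4). The global bounds, the discrete coercivity estimate, the weak limits and the induction are not needed.

Third, since the dimensions may grow at unrelated rates, the Wishart theorem implies the Gaussian one (Section 5).

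Several ingredients are borrowed. Bidiagonal models go back to Silverstein (1985) and Dumitriu and Edelman (2002). A block version with triangular blocks, and the fact that the spike commutes with the reduction, are in BV. Our partition of unity is a discrete form of the IMS localization formula [Cycon et al. (1987), Chapter 3]. Entrywise comparison of bidiagonal models with different $\beta$ appears in Aubrun and Szarek (2017, Chapter 6) and Baslingker (2023). Ledoux and Rider (2010) use scalar quadratic forms and test vectors to obtain tail bounds much finer than ours. Lemma 4.1, which constructs the limiting operator, uses the smoothing argument of RRV. A division into local convergence and localization, by other means, also organizes the work of Kwak (2026) on Wigner matrices.

We now fix notation and state the results. Let $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$, of real dimension $\beta=1,2$ or $4$. A *standard Gaussian* vector or matrix has independent entries, each with $\beta$ independent $N(0,1/\beta)$ components. The GO/U/SE is the law of $(X+X^\dagger)/\sqrt2$ for square standard Gaussian $X$. Single bars denote the Euclidean norm of a vector or the operator norm of a matrix. Scalars multiply vectors on the right.

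Let $M_r(\mathbb F)$ be the self-adjoint $r\times r$ matrices. Let $M_r^*(\mathbb F)$ consist of the formal sums $W=\sum_i w_ie_ie_i^\dagger$, where $e_1,\dots,e_r$ is an orthonormal basis and $w_i\in(-\infty,\infty]$. As in BV, $W_n\to W$ means that $W_n=\sum_i w_{n,i}e_ie_i^\dagger$ with real $w_{n,i}\to w_i$.

A *standard matrix Brownian motion* $B$ is a Brownian motion in $M_r(\mathbb F)$ for which $B_1$ is GO/U/SE. The *multivariate stochastic Airy operator* on $L^2(\mathbb R_+,\mathbb F^r)$ is

$$
\mathcal H_{\beta,W}=-\frac{d^2}{dx^2}+\sqrt2\,B'_x+rx,\qquad f'(0)=Wf(0),
$$

with the Dirichlet condition $e_i^\dagger f(0)=0$ when $w_i=\infty$. It is constructed in Section 4.1. Write $\Lambda_0(W)\le\Lambda_1(W)\le\cdots$ for its eigenvalues.

**Theorem 1.1.** *Let $X$ be a $p\times n$ standard Gaussian matrix and let $\Sigma=\tilde\Sigma_{n,p}\oplus I_{p-r}>0$ with $\tilde\Sigma_{n,p}\in M_r(\mathbb F)$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $X^\dagger\Sigma X$, and put $m=(n^{-1/2}+p^{-1/2})^{-2/3}$. Suppose that $n\wedge p\to\infty$ and*

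$$
W_{n,p}:=m\bigl(1-\sqrt{n/p}\,(\tilde\Sigma_{n,p}-1)\bigr)\to W\in M_r^*(\mathbb F).
$$

*Then, jointly over $k\ge1$ and over all such sequences of perturbations,*

$$
\frac{m^2}{\sqrt{np}}\bigl(\lambda_k-(\sqrt n+\sqrt p)^2\bigr)\Rightarrow-\Lambda_{k-1}(W).
$$

**Theorem 1.2.** *Let $A_0$ be a $p\times p$ GO/U/SE matrix and let $P_p=\tilde P_p\oplus0_{p-r}$ with $\tilde P_p\in M_r(\mathbb F)$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $A_0+\sqrt p\,P_p$. Suppose that $p^{1/3}(1-\tilde P_p)\to W\in M_r^*(\mathbb F)$ as $p\to\infty$. Then, jointly over $k\ge1$ and over all such sequences of perturbations,*

$$
p^{1/6}(\lambda_k-2\sqrt p)\Rightarrow-\Lambda_{k-1}(W).
$$

Joint convergence is meant in the sense of finite-dimensional distributions. All perturbations are applied to the same $X$ or $A_0$, and all limits are built from the same $B$.

**Remark 1.3.** These are Theorems 1.3 and 1.2 of BV, respectively. We do not revisit their general criterion for block tridiagonal matrices, the convergence of eigenvectors, or the SDE and PDE descriptions of the limit laws.

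## 2. A block form and a sum of squares

Until Section 5 we work in the setting of Theorem 1.1, along a fixed sequence of pairs $(n,p)$, and abbreviate the subscript $(n,p)$ to $n$. Put $\sigma=\sqrt n+\sqrt p$, and note that

$$
\frac{\sigma}{\sqrt{np}}=\frac1{\sqrt n}+\frac1{\sqrt p}=m^{-3/2},\qquad m^3\le n\wedge p,\qquad m\to\infty. \tag{2.1}
$$

### 2.1. Polar bidiagonalization

Let $\mathcal W(d)$ be the law of $\sum_{i=1}^d g_ig_i^\dagger$, where the $g_i$ are independent standard Gaussian vectors in $\mathbb F^r$. Let $N=\lfloor(n\wedge p)/r\rfloor-1$, so that $N/m\to\infty$.

**Lemma 2.1.** *There are random unitary matrices $U$ and $U'=I_r\oplus U''$, depending only on $X$, such that*

$$
L:=U'XU=\begin{bmatrix}
\sqrt n\,a_0\\
\sqrt p\,b_1&\sqrt n\,a_1\\
&\ddots&\ddots\\
&&\sqrt p\,b_{N-1}&\sqrt n\,a_{N-1}\\
&&&\binom{\sqrt p\,b_N}{0}&X_N
\end{bmatrix}.
$$

*The displayed blocks are independent. The $a_j,b_j\in M_r(\mathbb F)$ are positive definite, with $na_j^2\sim\mathcal W(n-rj)$ and $pb_j^2\sim\mathcal W(p-rj)$. Deleting the first $j$ block rows and columns of $L$ leaves a matrix with the same singular values as a $(p-rj)\times(n-rj)$ standard Gaussian matrix $X_j$.*

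*Proof.* Start with $X_0=X$. Given $X_j$, let $R$ consist of its first $r$ rows. By polar decomposition, a unitary depending only on $R$, acting on the right, brings $R$ to the form $[\,(RR^\dagger)^{1/2}\ \ 0\,]$. After this rotation the other rows are still standard Gaussian and independent of $R$. Write them as $[\,Z\ \ Z'\,]$, where $Z$ has $r$ columns.

A unitary depending only on $Z$, acting on these rows from the left, brings $Z$ to $(Z^\dagger Z)^{1/2}$ followed by zero rows. It takes $Z'$ to a standard Gaussian matrix $X_{j+1}$ independent of $R$ and $Z$. Set $\sqrt n\,a_j=(RR^\dagger)^{1/2}$ and $\sqrt p\,b_{j+1}=(Z^\dagger Z)^{1/2}$, and repeat. The left rotations never move the first $r$ rows of the current matrix, so the blocks already found are preserved. ∎

Since $U'$ commutes with $\Sigma$, the matrices $X^\dagger\Sigma X$ and $L^\dagger\Sigma L$ have the same spectrum. Define

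$$
H=\frac{m^2}{\sqrt{np}}\bigl(\sigma^2-L^\dagger\Sigma L\bigr),\qquad Q(v)=\frac1m v^\dagger Hv,\qquad \|v\|^2=\frac1m|v|^2,
$$

and let $\mu_0\le\mu_1\le\cdots$ be the eigenvalues of $H$. Our goal is $\mu_k\Rightarrow\Lambda_k(W)$.

### 2.2. The quadratic form

Split $v\in\mathbb F^n$ into blocks $v_0,\dots,v_N$ matching the columns of $L$. For convenience put $a_j=b_{j+1}=1$ for $j\ge N$. Define the *potential*

$$
V_j=m^{-1/2}\bigl(\sqrt n\,(1-a_j^2)+\sqrt p\,(1-b_{j+1}^2)\bigr).
$$

**Lemma 2.2.** *Suppose the last block of $v$ vanishes, and set $v_j=0$ for $j\ge N$. Then*

$$
Q(v)=m\sum_{j\ge1}|a_jv_j-b_jv_{j-1}|^2+\sum_{j\ge0}v_j^\dagger V_jv_j+(a_0v_0)^\dagger W_n(a_0v_0). \tag{2.2}
$$

*Proof.* We have

$$
v^\dagger L^\dagger\Sigma Lv=n(a_0v_0)^\dagger\tilde\Sigma(a_0v_0)+\sum_{j\ge1}|\sqrt n\,a_jv_j+\sqrt p\,b_jv_{j-1}|^2 .
$$

Apply to each summand the identity

$$
|\sqrt n\,y+\sqrt p\,z|^2=\sigma\bigl(\sqrt n\,|y|^2+\sqrt p\,|z|^2\bigr)-\sqrt{np}\,|y-z|^2,
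$$

and subtract the result from $\sigma^2|v|^2=\sigma\sum_j(\sqrt n+\sqrt p)|v_j|^2$. This gives

$$
\sqrt{np}\sum_{j\ge1}|a_jv_j-b_jv_{j-1}|^2+\sigma\sqrt m\sum_{j\ge0}v_j^\dagger V_jv_j+(a_0v_0)^\dagger(\sigma\sqrt n-n\tilde\Sigma)(a_0v_0).
$$

Multiply by $m/\sqrt{np}$ and use (2.1). ∎

### 2.3. CLT for the potential

Set

$$
Y_n(x)=\sum_{0\le j\le mx}V_j,\qquad Y(x)=\sqrt2\,B_x+\tfrac12rx^2,
$$

$$
\delta_{n,\ell}^2=m\sum_{0\le j\le\ell m+1}\bigl(|a_j-1|^2+|b_{j+1}-1|^2\bigr).
$$

**Lemma 2.3.** *We have $Y_n\Rightarrow Y$ in the compact-uniform topology, and $\delta_{n,\ell}\to0$ in probability for each $\ell$.*

*Proof.* The centered matrix $gg^\dagger-1$ has the covariance of the GO/U/SE. Indeed, its diagonal entries are independent with variance $2/\beta$. Conditioning on one factor shows that an off-diagonal entry has uncorrelated components of variance $1/\beta$. Changing the sign of a coordinate of $g$ shows that the remaining covariances between entries on or above the diagonal vanish.

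We may write

$$
\frac{\sqrt n\,(1-a_j^2)}{\sqrt m}=\frac{rj}{\sqrt{mn}}+\frac1{\sqrt{mn}}\sum_{i=1}^{n-rj}(1-g_{j,i}g_{j,i}^\dagger)
$$

with independent standard Gaussian vectors $g_{j,i}$. Summed over $j\le mx$, the last term is a random walk run for $mn(x+o(1))$ steps, uniformly for bounded $x$, and divided by $\sqrt{mn}$. By Donsker's theorem it converges to a standard matrix Brownian motion. The $b_j$ contribute an independent copy in the same way. By (2.1), the deterministic terms add up to

$$
m^{-1/2}\sum_{0\le j\le mx}\Bigl(\frac{rj}{\sqrt n}+\frac{r(j+1)}{\sqrt p}\Bigr)=\tfrac12rx^2+o(1).
$$

This proves the first claim.

For the second, $|a-1|\le|a^2-1|$ whenever $a\ge0$. For $j\le\ell m+1$ the representation above gives $\mathbf E|a_j^2-1|^2=O(1/n+j^2/n^2)=O(m^{-3})$, and likewise for $b_{j+1}$. Hence $\mathbf E\,\delta_{n,\ell}^2=O(1/m)$. ∎

## 3. Tightness by localization

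In this section $C$ denotes absolute constants.

### 3.1. The norm of a Gaussian matrix

We use two standard facts. *Gordon's inequality* states that a real $p\times n$ standard Gaussian matrix has expected norm at most $\sqrt n+\sqrt p$ [Davidson and Szarek (2001), Theorem II.13]. The Gaussian Poincaré inequality gives $\operatorname{Var}\chi_d\le1$.

Gordon's inequality says nothing about fluctuations. However, a single test vector nearly attains it, and this leaves the norm little room to fluctuate.

**Lemma 3.1.** *For $\beta=1,2,4$ and $n\wedge p\ge2$,*

$$
\mathbf E\,\bigl|\,|X|-\sigma\bigr|\le C(n\wedge p)^{-1/6}.
$$

*Proof.* Passing to $X^\dagger$ if necessary, assume $p\le n$. Apply Lemma 2.1 with $r=1$, and rotate the final row $X_{p-1}$ onto its first coordinate. Then $|X|=|D|$ for a $p\times p$ lower bidiagonal matrix $D$ with independent entries

$$
D_{jj}\sim\beta^{-1/2}\chi_{\beta(n-j)},\qquad D_{j,j-1}\sim\beta^{-1/2}\chi_{\beta(p-j)},
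$$

where indices start at $0$.

The same construction for a real $\beta p\times\beta n$ matrix gives entries $\chi_{\beta n-j}$ and $\chi_{\beta p-j}$. These have at least as many degrees of freedom, so they can be coupled to dominate the corresponding entries of $\sqrt\beta D$. The norm of a matrix with nonnegative entries is monotone in the entries. Gordon's inequality therefore gives $\mathbf E|X|\le\sigma$ for all three values of $\beta$.

Let $h=\lfloor p^{1/3}\rfloor$, and let $u\in\mathbb R^p$ be the unit vector proportional to $\min(j,2h-j)^+$. Then $\max_j u_j^2\le C/h$ and

$$
\sum_j u_ju_{j-1}=1-\tfrac12\sum_j(u_j-u_{j-1})^2\ge1-C/h^2.
$$

Put $T=u^\dagger Du$, so that $T\le|X|$. The entries of $D$ have variance at most $1$. Hence $\mathbf ED_{jj}\ge\sqrt{n-j-1}\ge\sqrt n-(j+1)/\sqrt n$, and similarly for $D_{j,j-1}$ with $p$ in place of $n$. It follows that

$$
\mathbf ET\ge\sigma-Ch/\sqrt p-C\sqrt p/h^2\ge\sigma-Cp^{-1/6},\qquad \operatorname{Var}T\le2\max_j u_j^2\le Cp^{-1/3}.
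$$

Since $T\le|X|$ and $\mathbf ET\le\mathbf E|X|\le\sigma$, we conclude that

$$
\mathbf E\bigl|\,|X|-\sigma\bigr|\le\mathbf E(|X|-T)+\mathbf E|T-\mathbf ET|+(\sigma-\mathbf ET)\le Cp^{-1/6}.\qquad∎
$$

### 3.2. Reduction to a bounded interval

Fix an integer $\ell\ge1$, let $J=\lfloor\ell m\rfloor$, and take $n\wedge p$ large enough that $2J<N$. Let $\mu^\ell_0\le\mu^\ell_1\le\cdots$ be the eigenvalues of the principal submatrix of $H$ formed by the blocks $j<2J$.

**Proposition 3.2.** *For each $k$,*

$$
\liminf_{n}\mathbf P\Bigl(\mu_k\ge\min(\mu_k^\ell,\ \ell/4)-3/\ell^2\Bigr)\ge1-C/\ell.
$$

*Proof.* Let $\theta_j$ equal $0$ for $j\le J$, equal $\pi/2$ for $j\ge2J$, and be linear in between. Given $v$, put $v^-_j=v_j\cos\theta_j$ and $v^+_j=v_j\sin\theta_j$, so that $\|v\|^2=\|v^-\|^2+\|v^+\|^2$.

The matrix $H$ is block tridiagonal, with $H_{j-1,j}=-m^2b_ja_j$ for $j<N$. The diagonal blocks cancel in the difference

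$$
Q(v)-Q(v^-)-Q(v^+)=\frac2m\Bigl(1-\cos\frac{\pi}{2J}\Bigr)\sum_{J<j\le2J}\operatorname{Re}\,v_{j-1}^\dagger H_{j-1,j}v_j .
$$

The right side is at most $(\pi m/2J)^2\max_{1\le j\le2J}|a_j||b_j|\,\|v\|^2$ in absolute value. The maximum tends to $1$ in probability by Lemma 2.3, and $\pi^2/4<3$. So with probability tending to one,

$$
Q(v)\ge Q(v^-)+Q(v^+)-3\ell^{-2}\|v\|^2\qquad\text{for all }v. \tag{3.1}
$$

The vector $v^+$ is supported on blocks $j\ge J\ge1$. Thus $Lv^+$ vanishes in the rows on which the spike acts, and $|\Sigma^{1/2}Lv^+|\le|X_J|\,|v^+|$ by Lemma 2.1. For large $n\wedge p$, concavity of the square root and (2.1) give

$$
\sqrt{n-rJ}+\sqrt{p-rJ}\le\sigma-\tfrac12Jm^{-3/2}\le\sigma-\tfrac13\ell m^{-1/2},
$$

and both dimensions of $X_J$ are at least $m^3/2$. By Lemma 3.1 and Markov's inequality, $\sigma-|X_J|\ge\frac14\ell m^{-1/2}$ with probability at least $1-C/\ell$. On that event, for all $v$,

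$$
Q(v^+)\ge\frac{m^2\sigma}{\sqrt{np}}\bigl(\sigma-|X_J|\bigr)\|v^+\|^2\ge\frac\ell4\|v^+\|^2. \tag{3.2}
$$

Now choose $v\ne0$ in the span of the lowest $k+1$ eigenvectors of $H$ so that $v^-$ is orthogonal to the lowest $k$ eigenvectors of the submatrix. This is possible because it imposes only $k$ linear conditions. Then $Q(v)\le\mu_k\|v\|^2$ and $Q(v^-)\ge\mu_k^\ell\|v^-\|^2$. Combine these with (3.1) and (3.2). ∎

## 4. Limits of the quadratic forms

### 4.1. The limiting operator

Let $\mathcal D$ be the space of compactly supported, absolutely continuous $f:[0,\infty)\to\mathbb F^r$ with $f'\in L^2$. Write $\|f\|$ for the $L^2$ norm, and put

$$
\|f\|_*^2=\int_0^\infty\bigl(|f'|^2+(1+rx)|f|^2\bigr).
$$

Integrating $(|f|^2)'$ gives

$$
\sup|f|^2\le2\|f\|\,\|f'\|\le\|f\|_*^2. \tag{4.1}
$$

For $W\in M_r^*(\mathbb F)$, let $\Pi$ be the orthogonal projection onto the span of the $e_i$ with $w_i=\infty$. On $\mathcal D_W=\{f\in\mathcal D:\Pi f(0)=0\}$ define

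$$
\mathcal H_W(f)=\|f'\|^2-2\operatorname{Re}\int_0^\infty f'^\dagger Yf+f(0)^\dagger Wf(0),
$$

with the convention $\infty\cdot0=0$. The middle term is $\int f^\dagger\,dY f$ after integration by parts. We write $\mathcal H_0$ for the case $W=0$.

**Lemma 4.1.** *Almost surely, for each $w\ge0$ there is $K<\infty$ with the following properties. For all $f\in\mathcal D$ we have $|\mathcal H_0(f)|\le K\|f\|_*^2$. For all $W\ge-w$ and $f\in\mathcal D_W$,*

$$
\tfrac12\|f\|_*^2+f(0)^\dagger(W+w)f(0)\le\mathcal H_W(f)+K\|f\|^2. \tag{4.2}
$$

*Proof.* Let $\bar B$ interpolate $B$ linearly between integers. The oscillations of $B$ on unit intervals are identically distributed and have all moments. By Borel–Cantelli, $|\bar B'_x|+|B_x-\bar B_x|^2=O(\sqrt{1+x})$ almost surely. Integration by parts gives

$$
\mathcal H_0(f)=\|f\|_*^2-\|f\|^2+\sqrt2\int f^\dagger\bar B'f-2\sqrt2\operatorname{Re}\int f'^\dagger(B-\bar B)f .
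$$

For some finite random $K_1$, the last two terms together are bounded in absolute value by

$$
\tfrac14\|f'\|^2+K_1\int\sqrt{1+x}\,|f|^2\le\tfrac14\|f\|_*^2+K_1^2\|f\|^2.
$$

Finally, $w|f(0)|^2\le\frac14\|f'\|^2+4w^2\|f\|^2$ by (4.1). ∎

Thus $\mathcal H_W$ extends to a closed form, bounded below, on the $\|\cdot\|_*$-completion of $\mathcal D_W$. This is the form and the domain used in BV, and $\mathcal H_{\beta,W}$ is the associated operator. The domain embeds compactly in $L^2$, by Arzelà–Ascoli on bounded intervals and the weight $rx$ outside them. So the spectrum is discrete. Since $\mathcal D_W$ is dense in the domain, the min–max principle reads

$$
\Lambda_k(W)=\inf_{\substack{\mathcal E\subset\mathcal D_W\\ \dim\mathcal E=k+1}}\ \max_{f\in\mathcal E,\ \|f\|=1}\mathcal H_W(f). \tag{4.3}
$$

### 4.2. Sampling

By Lemma 2.3 and Skorokhod's representation theorem, we may assume that almost surely

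$$
\varepsilon_{n,\ell}:=\delta_{n,\ell}+\sup_{[0,\ell]}|Y_n-Y|+\frac1m\to0\qquad\text{for every integer }\ell\ge1. \tag{4.4}
$$

The matrices $X$ are placed on the same space by sampling them conditionally on $Y_n$ and $(\delta_{n,\ell})_\ell$. This coupling does not involve the perturbation.

For $f\in\mathcal D$ supported in $[0,\ell]$ and $N>\ell m$, define $v=Sf\in\mathbb F^n$ by

$$
v_0=a_0^{-1}f(0),\qquad v_j=f(j/m)\quad(j\ge1).
$$

The choice of $v_0$ makes the boundary terms of $Q(Sf)$ and $\mathcal H_{W_n}(f)$ equal, however large $W_n$ may be.

**Lemma 4.2.** *There is an absolute constant $C$ such that, if $\varepsilon=\varepsilon_{n,\ell}\le1/2$, then for all such $f$,*

$$
\bigl|\|Sf\|^2-\|f\|^2\bigr|\le C\varepsilon\|f\|_*^2,\qquad Q(Sf)-\mathcal H_{W_n}(f)\le C\varepsilon\|f\|_*^2 .
$$

*If $f$ is linear between the points $j/m$, the second bound also holds in absolute value.*

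*Proof.* Put $u_j=f(j/m)$ for $j\ge0$. We compare the remaining terms of (2.2) with their continuum counterparts.

Since $u_j^\dagger V_ju_j=-2\operatorname{Re}\int_{j/m}^\infty f'^\dagger V_jf$, we have exactly

$$
\sum_{j\ge0}u_j^\dagger V_ju_j=-2\operatorname{Re}\int f'^\dagger Y_nf .
$$

Replacing $Y_n$ by $Y$ costs at most $\varepsilon\|f\|_*^2$. We also have $|a_0^{-1}|\le2$ and $|V_0|=|Y_n(0)-Y(0)|\le\varepsilon$. So by (4.1), replacing $u_0$ by $v_0$ costs at most $5\varepsilon\|f\|_*^2$. The same calculation with $1/m$ in place of $V_j$ and $x$ in place of $Y(x)$ proves the bound on $\|Sf\|^2$.

For the kinetic term, write

$$
a_jv_j-b_jv_{j-1}=(u_j-u_{j-1})+z_j,\qquad z_j=(a_j-1)u_j-(b_j-1)u_{j-1},
$$

where $b_1a_0^{-1}$ replaces $b_1$ in $z_1$. As $|b_1a_0^{-1}-1|\le2|b_1-a_0|$, the definition of $\delta_{n,\ell}$ and (4.1) give $m\sum_j|z_j|^2\le C\varepsilon^2\|f\|_*^2$. By Cauchy–Schwarz,

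$$
m\sum_{j\ge1}|u_j-u_{j-1}|^2\le\|f'\|^2,
$$

with equality when $f$ is linear between the points $j/m$. On expanding the square, we find that the kinetic term of (2.2) differs from the left side of this inequality by at most $C\varepsilon\|f\|_*^2$. ∎

### 4.3. Convergence

**Proposition 4.3.** *Under the coupling (4.4), almost surely, for every sequence $W_n\to W$ as in Theorem 1.1 and all $k$ and $\ell$,*

$$
\limsup_n\mu_k\le\Lambda_k(W)\le\liminf_n\mu_k^\ell .
$$

*Proof.* Let $t>\Lambda_k(W)$. By (4.3), there is a $(k+1)$-dimensional $\mathcal E\subset\mathcal D_W$ on whose unit sphere $\mathcal H_W\le t$. On this sphere the supports and the norms $\|f\|_*$ are bounded. Moreover $\mathcal H_{W_n}\to\mathcal H_W$ uniformly there, because $\Pi f(0)=0$. Lemma 4.2 gives $\|Sf\|\to1$ and $Q(Sf)\le t+o(1)$, uniformly on the sphere. In particular $S$ is eventually injective on $\mathcal E$, and min–max gives $\limsup\mu_k\le t$.

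For the second inequality, suppose that $\mu_k^\ell\le t<\infty$ along a subsequence. We show that $\Lambda_k(W)\le t$. Let $v$ range over the vectors with $\|v\|=1$ in the span of the lowest $k+1$ eigenvectors of the submatrix, so that $Q(v)\le t$. All estimates below are uniform in $v$.

Let $f$ be the piecewise linear function with $Sf=v$, which is supported in $[0,2\ell]$. Choose $w\ge0$ with $W_n\ge-w$ for all $n$. By (4.2) and Lemma 4.2,

$$
\tfrac12\|f\|_*^2+f(0)^\dagger(W_n+w)f(0)\le t+K+o(1)\|f\|_*^2 .
$$

Both terms on the left are nonnegative, so both are bounded. From the first and Lemma 4.2 we get $\|f\|\to1$ and $\mathcal H_{W_n}(f)\le t+o(1)$. From the second we get $\Pi f(0)\to0$.

Set $g(x)=f(x)-(1-x)^+\,\Pi f(0)$. Then $g\in\mathcal D_W$ and $\|g-f\|_*\to0$, so $\mathcal H_0(g)=\mathcal H_0(f)+o(1)$ by Lemma 4.1 and polarization. The $w_{n,i}$ with infinite limit are eventually positive, whence

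$$
g(0)^\dagger Wg(0)=\sum_{i:\,w_i<\infty}w_i|e_i^\dagger f(0)|^2\le f(0)^\dagger W_nf(0)+o(1).
$$

Thus $\|g\|\to1$ and $\mathcal H_W(g)\le t+o(1)$. The map $v\mapsto g$ is linear and eventually injective, so (4.3) gives $\Lambda_k(W)\le t$. ∎

*Proof of Theorem 1.1.* Fix $\eta>0$. By the first inequality of Proposition 4.3, $\mathbf P(\mu_k>\Lambda_k(W)+\eta)\to0$. By the second inequality and Proposition 3.2, whenever $3/\ell^2<\eta$,

$$
\limsup_n\mathbf P\bigl(\mu_k<\Lambda_k(W)-\eta\bigr)\le C/\ell+\mathbf P\bigl(\Lambda_k(W)>\ell/4\bigr).
$$

Letting $\ell\to\infty$ shows that $\mu_k\to\Lambda_k(W)$ in probability. The same coupling serves for every $k$ and every sequence of perturbations, so the convergence in law is joint. ∎

## 5. The Gaussian case

We use the classical fact that a Wishart matrix of fixed size becomes Gaussian as the number of samples grows.

*Proof of Theorem 1.2.* Fix a number $k$ of eigenvalues and a finite list of sequences $(\tilde P_p)$ satisfying the hypothesis. For each member of the list put $\Sigma=1+\sqrt{p/n}\,P_p$.

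First hold $p$ fixed and let $n\to\infty$. Then $\Sigma\to1$, so $\Sigma$ is eventually positive, and $m\to p^{1/3}$. The multivariate central limit theorem and the covariance computation in Lemma 2.3 give $G_n:=(XX^\dagger-n)/\sqrt n\Rightarrow A_0$. Therefore

$$
\begin{aligned}
\frac{m^2}{\sqrt{np}}\bigl(\Sigma^{1/2}XX^\dagger\Sigma^{1/2}-\sigma^2\bigr)
&=\frac{m^2}{\sqrt p}\Bigl(\Sigma^{1/2}G_n\Sigma^{1/2}+\sqrt p\,P_p-2\sqrt p-\frac p{\sqrt n}\Bigr)\\
&\Rightarrow p^{1/6}\bigl(A_0+\sqrt p\,P_p-2\sqrt p\bigr),
\end{aligned}
$$

jointly over the list. The matrix $\Sigma^{1/2}XX^\dagger\Sigma^{1/2}$ has the same nonzero eigenvalues as $X^\dagger\Sigma X$, and ordered eigenvalues are continuous functions of the matrix.

We can therefore choose $n=n(p)\ge p^2$ so large that two conditions hold. Every $\Sigma$ in the list is positive. The joint laws, over the list, of the top $k$ rescaled eigenvalues in the two models are within Lévy–Prokhorov distance $1/p$.

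Now let $p\to\infty$. Since $n(p)\ge p^2$, we have $m/p^{1/3}\to1$, and so

$$
W_{n(p),p}=m(1-\tilde P_p)\to W
$$

for each sequence in the list. Theorem 1.1 gives the asserted joint limit for the Wishart eigenvalues, and hence for the Gaussian ones. ∎
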